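\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,8.4in}, top=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Polynomial Bounds for the Ramsey Exponent of $k$-Majority Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-majority tournament is the majority relation of $2k-1$ linear orders. The largest transitive set guaranteed in such a tournament on $n$ vertices has size $n^{1/c_k+o(1)}$, and results of Milans, Schreiber, and West and of Shapira and Yuster place $c_k$ between $\Omega(\log k/\log\log k)$ and $2k$. We improve both bounds and reduce this exponential gap to a polynomial one, proving that $\Omega(k^{2/3})\le c_k\le (1+o(1))k$. We also show that the largest guaranteed transitive bipartite subtournament has parts of size $2^{-\Theta(k)}n$. Finally, we prove that the largest transitive set of a random $k$-majority tournament has expected size $n^{\Theta(1/\sqrt{k})}$, which disproves a conjecture of Shapira and Yuster.
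\end{abstract}

\section{Introduction}

A recurring question in Ramsey theory is how much larger homogeneous sets become when the host structure has a simple description. For tournaments the homogeneous sets are the transitive ones. Every $n$-vertex tournament has a transitive set of size at least $\log_2 n$, and in general one cannot do better than a constant multiple of this \cite{EM}.

We consider tournaments that arise from elections with few voters. Given $2k-1$ linear orders of a set, the {\em $k$-majority tournament} they generate has an edge from $u$ to $v$ when at least $k$ of the orders put $u$ before $v$. McGarvey \cite{McG} showed that every tournament arises in this way if $k$ is large enough. Bounding $k$, however, has strong consequences. For instance, the domination number is $O(k\log k)$ by a theorem of Alon et al.\ \cite{ABKKW}, which Ai and Yi \cite{AY} recently showed to be tight.

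Let $f_k(n)$ be the largest $t$ such that every $n$-vertex $k$-majority tournament has a transitive set of size $t$. Milans, Schreiber, and West \cite{MSW} proved that $f_k(n)$ is polynomial in $n$, and Shapira and Yuster \cite{SY} proved that $\log_n f_k(n)$ tends to a limit, denoted $1/c_k$. To our knowledge, the best previous bounds are
$$
(1+o_k(1))\frac{\ln k}{\ln\ln k}\le c_k\le 2k-\frac12\log_2 k\;.
$$
The first is from \cite{MSW}. The second is the main result of \cite{SY}, and replaced the bound $3^{k-1}$ of \cite{MSW}. Our main result improves both.

\begin{theorem}\label{t:main}
There is an absolute constant $c>0$ such that
$$
c\,k^{2/3}\le c_k\le (1+o_k(1))\,k\;.
$$
\end{theorem}

In other words, some $k$-majority tournaments have no transitive set larger than $n^{O(k^{-2/3})}$, where previously only $n^{O(\log\log k/\log k)}$ was known, and the exponent guaranteed in \cite{SY} can be asymptotically doubled. Thus $c_k$ grows polynomially in $k$. We do not determine its exact order. We suspect that $c_k=k^{2/3+o(1)}$, but we have not been able to prove even that $c_k=o(k)$.

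\subsection{The bipartite variant}

Let $T_{t,t}$ be the orientation of $K_{t,t}$ in which all edges leave the same side, and let $b_k(n)$ be the largest $t$ such that every $n$-vertex $k$-majority tournament contains $T_{t,t}$. Shapira and Yuster \cite{SY} proved that $\lfloor n/\binom{2k}{k}\rfloor\le b_k(n)\le O(n/k)$. We show that the exponential loss in their lower bound is necessary.

\begin{theorem}\label{t:bip}
If $n$ is sufficiently large in terms of $k$, then $b_k(n)=2^{-\Theta(k)}n$.
\end{theorem}

\subsection{Random \texorpdfstring{$k$}{k}-majority tournaments}

Let $\mathcal G(n,k)$ be the tournament generated by $2k-1$ independent uniform orders of $[n]$, and let $X(n,k)$ be the size of its largest transitive set. Following \cite{SY}, let $r_k$ be the infimum of all $\alpha$ such that $\E[X(n,k)]\le n^\alpha$ for all large $n$. Shapira and Yuster proved that $r_2\le 2/3$. They conjectured that $r_k=O(1/k)$, which would imply $c_k=\Theta(k)$. We determine the order of $r_k$, and the conjecture turns out to be false.

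\begin{theorem}\label{t:random}
There is an absolute constant $C$ such that $\dfrac{1}{4\sqrt k}\le r_k\le \dfrac{C}{\sqrt k}$ for all $k$.
\end{theorem}

Theorem \ref{t:random} yields only $c_k=\Omega(\sqrt k)$. To obtain $k^{2/3}$ we take a random tournament on just $e^{\Theta(k)}$ vertices, show that its transitive sets have size $e^{O(k^{1/3})}$, and pass to its lexicographic powers.

All our upper bounds on transitive sets follow one plan. A large transitive set in $\mathcal G(n,k)$ gives a long sequence of high-entropy distributions, each of which almost always beats the later ones. Such a distribution can almost always beat another only if it wins by many votes on average. Hilbert's inequality shows that this cannot hold for all pairs in a long sequence.

\paragraph{Paper organization:} Section 2 develops the tools. Section 3 contains the proof of Theorem \ref{t:bip} and two further bipartite lemmas. Theorem \ref{t:main} is proved in Section 4 and Theorem \ref{t:random} in Section 5.

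\section{Margins and entropy}

Throughout, $m=2k-1$. Since $c_k\ge1$, $r_k\le 1$ and $b_k(n)\le n/2$, every bound above with an unspecified constant needs proof only for large $k$.

The {\em margin} of $x,y\in\mathbb R^m$ is $M(x,y)=\sum_{j=1}^m\sgn(y_j-x_j)$. We generate $\mathcal G(n,k)$ by taking $n$ independent uniform points of $\Omega=[0,1)^m$, with an edge from $x$ to $y$ when $M(x,y)>0$. For independent $x\sim\mu$ and $y\sim\nu$ put
$$
M(\mu,\nu)=\E[M(x,y)]\,,\qquad \err(\mu,\nu)=\Pr[M(x,y)\le0]\;.
$$
We write $x_{<j}$ for $(x_1,\ldots,x_{j-1})$, and similarly for other sets of coordinates. Disjoint vertex sets $A_1,\ldots,A_t$ form a {\em transitive sequence} if all edges go from $A_a$ to $A_b$ whenever $a<b$.

Entropies use natural logarithms, and $H$ denotes Shannon entropy. For a distribution or random variable on a unit cube or a finite set, $D(\cdot)$ denotes its relative entropy with respect to the uniform distribution. We write $D(U\mid V)$ for the average of this quantity over the conditional laws of $U$ given $V$. We use the following standard facts (see \cite{CT}). The quantity $D$ is nonnegative, obeys the chain rule, and cannot decrease under further conditioning. Hence $\sum_i D(U_i\mid V)\le D(U_1,U_2,\ldots\mid V)$. By Pinsker's inequality, two distributions with relative entropy $d$ have total variation distance at most $\sqrt{d/2}$.

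Our first lemma lets us bias many coordinates at once without interference between them. The point is to expose $x$ from left to right and $y$ from right to left. Let $x,y$ be independent random vectors in $\mathbb R^m$. A pair $(\phi,\psi)$ is {\em admissible at $j$} if $\phi$ is a function of $x_{\le j}$, $\psi$ is a function of $y_{\ge j}$, both take values in $[-1,1]$, and $\E[\phi\mid x_{<j}]=\E[\psi\mid y_{>j}]=0$.

\begin{lemma}\label{l:tilt}
Let $J\subseteq[m]$, let $(\phi_j,\psi_j)$ be admissible at $j$ for each $j\in J$, let $|\theta|\le1$, and put $w=\prod_{j\in J}(1+\theta\phi_j\psi_j)$. Then $\E[w^2]\le e^{\theta^2|J|}$, and for every bounded function $F$,
$$
\E\Big[w\sum_{j=1}^m F(x_j,y_j)\Big]=\E\Big[\sum_{j=1}^m F(x_j,y_j)\Big]+\theta\sum_{j\in J}\E[\phi_j\psi_jF(x_j,y_j)]\;.
$$
\end{lemma}
\begin{proof}
Given $y$ and $x_{<j}$, the expectation of $(1+\theta\phi_j\psi_j)^2$ is at most $1+\theta^2$. Applying this for $j\in J$ in decreasing order proves the first claim. For the second, expand $w$ and consider $\E[F(x_j,y_j)\prod_{i\in S}\phi_i\psi_i]$ with $S\ne\emptyset$. If $i=\max S>j$, conditioning on $y$ and $x_{<i}$ determines every factor except $\phi_i$, so the term vanishes. Symmetrically, it vanishes if $\min S<j$. Only $S=\{j\}$ remains.
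\end{proof}

We build admissible pairs as follows. Let $I_0<I_1<I_2<I_3$ be disjoint intervals, possibly empty. Put $p_i=\Pr[x_j\in I_i\mid x_{<j}]$ and $q_i=\Pr[y_j\in I_i\mid y_{>j}]$. The pair
\begin{equation}\label{e:pair}
\phi=p_2\one_{x_j\in I_0}-p_0\one_{x_j\in I_2}\,,\qquad \psi=q_3\one_{y_j\in I_1}-q_1\one_{y_j\in I_3}
\end{equation}
is admissible at $j$. Let $P=\E[p_0p_2]\,\E[q_1q_3]$. The events that $(x_j,y_j)$ lies in $I_0\times I_1$, $I_0\times I_3$, $I_2\times I_3$, $I_2\times I_1$ contribute $P,-P,P,-P$, respectively, to $\E[\phi\psi]$. We have $x_j<y_j$ on the first three and $x_j>y_j$ on the last, so
\begin{equation}\label{e:gain}
\E[\phi\psi\,\one_{x_j<y_j}]=P\,,\qquad \E[\phi\psi\sgn(y_j-x_j)]=2P\;.
\end{equation}

The next lemma says that a small error probability forces a large margin. It is similar in spirit to the anti-concentration inequality of Chakrabarti and Regev \cite{CR} for the gap Hamming problem. From now on $\delta=10^{-4}$.

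\begin{lemma}\label{l:margin}
Let $x\sim\mu$ and $y\sim\nu$ be independent points of $\Omega$ and let $J\subseteq[m]$. Suppose that for each $j\in J$ some interval contains both $x_j$ and $y_j$ almost surely, and let $\hat x_j,\hat y_j\in\{0,1,2,3\}$ indicate the quarters of this interval in which they lie. If $\sum_{j\in J}D(\hat x_j\mid x_{<j})$ and $\sum_{j\in J}D(\hat y_j\mid y_{>j})$ are both at most $\delta|J|$, then for every $0\le\theta\le1$,
$$
M(\mu,\nu)\ge\frac{\theta|J|}{200}-m\sqrt{e^{\theta^2|J|}\err(\mu,\nu)}\;.
$$
In particular, this holds with $J=[m]$ whenever $D(\mu),D(\nu)\le\delta m$.
\end{lemma}
\begin{proof}
For $j\in J$ apply \eqref{e:pair} to the four quarters, obtaining $\phi_j,\psi_j$ and $P_j$. Let $d_j=D(\hat x_j\mid x_{<j})$ and $d'_j=D(\hat y_j\mid y_{>j})$. If $(p_0,\ldots,p_3)$ is at total variation distance $v$ from uniform, then $p_0p_2\ge 1/16-v/2$. By the inequalities of Pinsker and Jensen, $\E[p_0p_2]\ge1/16-\sqrt{d_j}/2$, and likewise for $\E[q_1q_3]$. Both are nonnegative, so
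$$
\sum_{j\in J}P_j\ge\sum_{j\in J}\Big(\frac1{256}-\frac{d_j^{1/2}+(d'_j)^{1/2}}{32}\Big)\ge|J|\Big(\frac1{256}-\frac{\sqrt\delta}{16}\Big)\ge\frac{|J|}{400}\;.
$$
Let $w=\prod_{j\in J}(1-\theta\phi_j\psi_j)\ge0$. Lemma \ref{l:tilt} and \eqref{e:gain} give $\E[wM]\le M(\mu,\nu)-\theta|J|/200$. On the other hand, by Cauchy--Schwarz,
$$
\E[wM]\ge-m\,\E[w\one_{M\le0}]\ge-m\sqrt{e^{\theta^2|J|}\err(\mu,\nu)}\;.
$$
The last assertion of the lemma follows from the chain rule.
\end{proof}

We next bound margins from above. We use Hilbert's inequality \cite[Theorem 294]{HLP}, which states that $|\sum_{a\ne b}u_av_b/(b-a)|\le\pi\|u\|_2\|v\|_2$ for real vectors $u,v$. It has been applied in a similar way to the greater-than matrix by Srinivasan and Yehudayoff \cite{SrY} and to half-graphs in Hilbert space by Jing \cite{Jing}.

\begin{lemma}\label{l:hilbert}
Let $\mu_1,\ldots,\mu_t$ be distributions on $\Omega$ with $D(\mu_a)\le\kappa$ for all $a$ and $M(\mu_a,\mu_b)\ge\gamma\ge0$ for all $a<b$. Then $\gamma(\ln t-1)\le5(\kappa+m)$.
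\end{lemma}
\begin{proof}
For a coordinate $j$ and a dyadic interval $I\subseteq[0,1)$, let $u_a^{j,I}$ and $v_a^{j,I}$ be the $\mu_a$-probabilities that $x_j$ lies in the left and in the right half of $I$. Two distinct numbers lie in different halves of exactly one $I$. Hence $M(\mu_a,\mu_b)=\sum_{j,I}(u_a^{j,I}v_b^{j,I}-v_a^{j,I}u_b^{j,I})$, and Hilbert's inequality gives
\begin{equation}\label{e:hilbert}
\gamma t(\ln t-1)\le\sum_{a<b}\frac{M(\mu_a,\mu_b)}{b-a}\le\frac\pi2\sum_{a,j}\sum_I\big((u_a^{j,I})^2+(v_a^{j,I})^2\big)\;.
\end{equation}
The inner sum equals $\E[Z]$, where $Z$ is the number of leading binary digits shared by $x_j$ and $x'_j$ for independent $x,x'\sim\mu_a$. Fix $x'_j$. If $x_j$ were uniform, the expectation of $e^{Z/2}$ would be $1/(2-\sqrt e)<e^{3/2}$. The variational inequality $\E[g(x_j)]\le D(x_j)+\ln\int_0^1e^{g}$ therefore gives $\E[Z]\le2D(x_j)+3$. Since $\sum_jD(x_j)\le\kappa$, the right side of \eqref{e:hilbert} is at most $\frac\pi2t(2\kappa+3m)\le5t(\kappa+m)$.
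\end{proof}

The last two lemmas of this section use the known technique of removing correlations by conditioning on a few variables; see Montanari \cite{Mon} and Raghavendra and Tan \cite{RT}.

\begin{lemma}\label{l:decouple}
Let $h,t$ be positive integers with $2ht\le n$, and let $\kappa\ge2+\ln(n/2h)$. Suppose that with probability at least $e^{-2ht}$, the tournament $\mathcal G(n,k)$ has a transitive sequence of $t$ sets of size $2h$. Then there are distributions $\mu_1,\ldots,\mu_t$ on $\Omega$ with
$$
\sum_{a=1}^tD(\mu_a)\le6t\kappa\qquad\text{and}\qquad\err(\mu_a,\mu_b)\le\frac{6t\kappa}{h}\quad\text{for all }a<b\;.
$$
\end{lemma}
\begin{proof}
Consider a $2h\times t$ array of independent uniform points of $\Omega$. Since $\binom n{2h}^t\le e^{2ht(\kappa-1)}$, the union bound shows that its columns form a transitive sequence with probability at least $e^{-2ht\kappa}$. Condition on this event. The rows $Z_1,\ldots,Z_{2h}$ are then exchangeable, and $D(Z_1,\ldots,Z_{2h})\le2ht\kappa$.

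Let $d_l=D(Z_{l+1}\mid Z_{\le l})$ for $0\le l<2h$. By exchangeability, $d_{l+1}-d_l$ is the mutual information of $Z_{l+1}$ and $Z_{l+2}$ given $Z_{\le l}$. The $d_l$ are thus nonnegative and nondecreasing, with sum at most $2ht\kappa$. It follows that $d_h\le2t\kappa$, so some $l<h$ has $d_l\le2t\kappa$ and $d_{l+1}-d_l\le2t\kappa/h$. By Markov's inequality we can fix a value of $Z_{\le l}$ given which the common law $\rho$ of $Z_{l+1}$ and $Z_{l+2}$ has $D(\rho)\le6t\kappa$, and their mutual information is at most $6t\kappa/h$.

Let $\mu_1,\ldots,\mu_t$ be the marginals of $\rho$, so that $\sum_aD(\mu_a)\le D(\rho)$. For $a<b$, the $a$'th point of $Z_{l+1}$ beats the $b$'th point of $Z_{l+2}$ almost surely. Under $\rho\times\rho$ this event has probability $1-\err(\mu_a,\mu_b)$. Hence the mutual information is at least $-\ln(1-\err(\mu_a,\mu_b))\ge\err(\mu_a,\mu_b)$.
\end{proof}

\begin{lemma}\label{l:pin}
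For all $N\ge2$ and $\xi>0$ there is $K=K(N,\xi)$ with the following property. For every $m$ and every random vector $x\in[N]^m$, there is a partition of $[N]^m$ into at most $K$ classes such that
$$
\E\Big[\Var\Big(\sum_{j=1}^m u_j(x_j)\;\Big|\;\text{the class of }x\Big)\Big]\le\xi m^2
$$
for all functions $u_j:[N]\to[0,1]$. These functions may depend on the class.
\end{lemma}
\begin{proof}
Choose $j_1,j_2,\ldots\in[m]$ independently and uniformly, and let $h_l\in[0,\ln N]$ be the average of $H(x_{j_{l+1}}\mid x_{j_1},\ldots,x_{j_l})$. Then $h_l-h_{l+1}$ is the mutual information of $x_j$ and $x_{j'}$ given $x_{j_1},\ldots,x_{j_l}$, averaged over all the indices. It is at most $\xi^2$ for some $l\le\xi^{-2}\ln N$. Fix $j_1,\ldots,j_l$ for which the average over $j,j'$ is at most $\xi^2$, and partition according to these $l$ coordinates. By Pinsker's inequality, the covariance of two $[0,1]$-valued variables is at most the square root of their mutual information. Now sum over $j,j'$ and apply Jensen's inequality.
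\end{proof}

\section{Bipartite transitive subtournaments}

Together with the bound $b_k(n)\ge\lfloor n/\binom{2k}k\rfloor$ of \cite{SY}, the following lemma proves Theorem \ref{t:bip}.

\begin{lemma}\label{l:bip}
Let $\beta=10^{-8}$. If $k$ is large and $n$ is large in terms of $k$, then $b_k(n)<2\lceil e^{-\beta m}n\rceil$.
\end{lemma}
\begin{proof}
Otherwise Lemma \ref{l:decouple} applies with $t=2$, $h=\lceil e^{-\beta m}n\rceil$ and $\kappa=2\beta m$. It gives $\mu,\nu$ with $D(\mu)+D(\nu)\le24\beta m\le\delta m$ and $\err(\mu,\nu)=o(1)$ as $n\to\infty$. Lemma \ref{l:margin} with $\theta=1$ gives $M(\mu,\nu)\ge m/200-o(1)$. But comparing each $(x_j,y_j)$ with a uniform pair by Pinsker's inequality, we get
$$
M(\mu,\nu)\le\sum_{j=1}^m\sqrt{2(D(x_j)+D(y_j))}\le\sqrt{48\beta}\,m<\frac m{1000}\;,
$$
a contradiction.
\end{proof}

We now turn to the bipartite results needed for the upper bound on $c_k$. Fix $0<\epsilon<1/10$, put $\eta=\epsilon/25$, and let $s$ be an integer that is sufficiently large in terms of $\epsilon$. We take $m$ sufficiently large in terms of these constants and of the constants $\zeta$ and $t$ appearing below.

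Let $Y$ be a set of at least $s$ vertices of a $k$-majority tournament. Cut each generating order, restricted to $Y$, into $s$ intervals of size at most $2|Y|/s$. The {\em type} of a vertex is the vector in $[s]^m$ listing the intervals that contain it. We call $Y$ {\em concentrated} if at least $s^{-(1/2+\epsilon)m}|Y|$ of its vertices have the same type. A concentrated set contains a useful unbalanced pair.

\begin{lemma}\label{l:concentrated}
If $Y$ is concentrated, then it has disjoint subsets $A,B$ with $|A|\ge s^{-(1/2+2\epsilon)m}|Y|$ and $|B|\ge s^{-5m/s}|Y|$ such that all edges between $A$ and $B$ have the same direction.
\end{lemma}
\begin{proof}
Start with the set $A$ of vertices of a most popular type. On average, the type of a vertex of $Y$ agrees with this type in at most $2m/s$ coordinates. So at least half of the vertices agree with it in at most $4m/s$ coordinates. There are at most $(es/4)^{4m/s}$ sets of at most this many coordinates. Hence there is a set $B$, disjoint from $A$ and of size at least $\frac12(es/4)^{-4m/s}|Y|$, whose vertices all have the same agreement set $J$, where $|J|\le4m/s$.

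For each $j\in J$ in turn, compare the medians of the current sets $A$ and $B$ in the $j$'th order. Keep the first half of the set with the earlier median and the last half of the other, as in \cite[Lemma 2.1]{SY}. At the end, in each of the $m$ orders, each vertex of $B$ precedes all of $A$ or follows all of $A$. So each vertex of $B$ beats all of $A$ or is beaten by all of $A$, and we keep the more common kind. The final sets satisfy $|A|\ge2^{-4m/s}s^{-(1/2+\epsilon)m}|Y|$ and $|B|\ge\frac14(es/2)^{-4m/s}|Y|$, which suffices.
\end{proof}

In a set that is not concentrated we find margins linear in $m$. An ordered pair $(u,v)$ of vertices is {\em strong} if $u$ precedes $v$ in at least $m/2+m/s$ of the orders, and {\em weak} otherwise.

\begin{lemma}\label{l:spread}
Let $\zeta>0$. If $Y$ is not concentrated, then it has subsets $A,B$, each of size at least $e^{-\eta m}|Y|$, such that at most a $\zeta$-fraction of the pairs in $A\times B$ are weak.
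\end{lemma}
\begin{proof}
Let $x,y$ be the types of two independent uniform vertices of $Y$. Then $H(x)\ge(1/2+\epsilon)m\ln s$. By the chain rule in both directions, the average over $j$ of
$$
H(x_j\mid x_{<j})+H(x_j\mid x_{>j})
$$
is at least $(1+2\epsilon)\ln s$. This expression never exceeds $2\ln s$, so it is at least $(1+\epsilon)\ln s$ for at least $\epsilon m$ coordinates. Let $J$ consist of $\lceil\eta m\rceil$ of them. We first construct, for each $j\in J$, an admissible pair with
\begin{equation}\label{e:signal}
\E[\phi_j\psi_j\one_{x_j<y_j}]\ge\frac5{\eta s}\;.
\end{equation}

Put $\beta=\epsilon/4$ and $R=\lceil\ln s\rceil$. Let $p$ and $q$ be the conditional laws of $x_j$ given $x_{<j}$ and given $x_{>j}$, respectively. Let $v^-$ be the least value with $p([1,v^-])\ge\beta$, and let $v^+$ be the greatest value with $q([v^+,s])\ge\beta$. Consider the events $E_1=\{x_j\ge v^-+R\}$ and $E_2=\{x_j\le v^+-R\}$. If $E_1$ fails, then either $x_j<v^-$, which has probability at most $\beta$, or $x_j$ is one of $R$ values determined by $x_{<j}$. Therefore
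$$
H(x_j\mid x_{<j})\le\ln(3R)+(\beta+\Pr[E_1])\ln s\;.
$$
Adding the symmetric inequality for $E_2$ gives $\Pr[E_1]+\Pr[E_2]\ge1+\beta$ for large $s$. So the measure $z(I)=\Pr[E_1\cap E_2\cap\{x_j\in I\}]$ on $[s]$ has total mass at least $\beta$. Its atoms are at most $2/s$.

Cut $[s]$ into at most $2s/R$ intervals of length at most $R$. Split each such interval $I$ into $I_1<I_2$ with $|z(I_1)-z(I)/2|\le1/s$, and let $I_0$ and $I_3$ be the sets of values before and after $I$. Let $(\phi_I,\psi_I)$ be the resulting pair \eqref{e:pair}. If $E_1$ holds and $x_j\in I$, then $p(I_0)\ge\beta$. Hence
$$
\E[p(I_0)p(I_2)]=\E[p(I_0)\one_{x_j\in I_2}]\ge\beta z(I_2)\;,
$$
and similarly $\E[q(I_1)q(I_3)]\ge\beta z(I_1)$. As $x$ and $y$ have the same law, \eqref{e:gain} and Cauchy--Schwarz give
$$
\sum_I\E[\phi_I\psi_I\one_{x_j<y_j}]\ge\beta^2\sum_I\Big(\frac{z(I)^2}4-\frac1{s^2}\Big)\ge\beta^2\Big(\frac{\beta^2R}{8s}-\frac2{Rs}\Big)\ge\frac{20}{\eta s}
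$$
for large $s$. The intervals $I$ are disjoint, so $\sum_I|\phi_I|\le2$ and $\sum_I|\psi_I|\le2$. Thus $\phi_j=\frac12\sum_I\omega_I\phi_I$ and $\psi_j=\frac12\sum_I\omega_I\psi_I$ form an admissible pair for any signs $\omega_I$. Averaging over the signs shows that some choice satisfies \eqref{e:signal}.

Let $W=|\{j:x_j<y_j\}|$, and note that a pair with $W\ge m/2+m/s$ is strong. Since $\E[W]\ge m/2-m/s$, Lemma \ref{l:tilt} with $\theta=1$ gives $\E[wW]\ge m/2+4m/s$. Now $w$ is the average, over all signs $(\omega_j)_{j\in J}$, of
$$
\prod_{j\in J}(1+\omega_j\phi_j)\cdot\prod_{j\in J}(1+\omega_j\psi_j)\;.
$$
Each of these two products has mean $1$ and takes values in $[0,2^{|J|}]$. So there are distributions $\mu,\nu$ on $Y$, with atoms at most $2^{|J|}/|Y|$, such that $W$ has mean at least $m/2+4m/s$ under $\mu\times\nu$.

From now on sample from $\mu\times\nu$. Apply Lemma \ref{l:pin} to $x$ and to $y$ with $\xi=\zeta/(4s^3)$, and let $W'$ be the expectation of $W$ given both classes. Averaging first over $x$ within its class and then over $y$ within its class, we obtain $\E[(W-W')^2]\le2\xi m^2$. With probability at least $2/s$ we have $W'\ge m/2+2m/s$. Each of the following three events has probability at most $1/(2s)$: the conditional variance of $W$ exceeds $4s\xi m^2$; the class of $x$ has probability below $1/(2sK)$; the class of $y$ has probability below $1/(2sK)$. Condition on a pair of classes with $W'\ge m/2+2m/s$ for which none of them occurs. By Chebyshev's inequality, a weak pair now has probability at most $4s^3\xi=\zeta$.

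The two conditioned distributions have atoms at most $\min\{1,2sK2^{|J|}/|Y|\}$. For large $m$ this is at most $1/u$, where $u=\lceil e^{-\eta m}|Y|\rceil$. Every distribution with atoms at most $1/u$ is a mixture of uniform distributions on $u$-element sets, so averaging yields $A$ and $B$.
\end{proof}

\section{Transitive subtournaments}

We begin with the lower bound on $c_k$.

\begin{lemma}\label{l:ck-lower}
For large $k$ there is a $k$-majority tournament on $\lfloor e^{\delta m/12}\rfloor$ vertices whose transitive sets have size $e^{O(m^{1/3})}$. Consequently, $c_k=\Omega(k^{2/3})$.
\end{lemma}
\begin{proof}
Put $\kappa=\delta m/12$, $n=\lfloor e^\kappa\rfloor$, $t=2\lceil\exp(4000m^{1/3})\rceil$ and $h=t^3$. Suppose that every $n$-vertex $k$-majority tournament has a transitive set of size $2ht$. Then Lemma \ref{l:decouple} applies. At least $t/2$ of the resulting distributions satisfy $D(\mu_a)\le12\kappa=\delta m$, and $\err(\mu_a,\mu_b)\le m/t^2$ for all $a<b$. For any two of these distributions with $a<b$, Lemma \ref{l:margin} with $J=[m]$ and $\theta=m^{-1/3}$ gives
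$$
M(\mu_a,\mu_b)\ge\frac{m^{2/3}}{200}-\frac{m^{3/2}\exp(m^{1/3}/2)}{t}\ge\frac{m^{2/3}}{300}\;.
$$
By Lemma \ref{l:hilbert}, $\frac{m^{2/3}}{300}(4000m^{1/3}-1)\le10m$, which is false. So some $n$-vertex $k$-majority tournament $G$ has no transitive set of size $2ht=e^{O(m^{1/3})}$.

As in \cite{MSW,SY}, the $r$'th lexicographic power of $G$ is a $k$-majority tournament, generated by the lexicographic powers of the orders. It has $n^r$ vertices and no transitive set larger than $(2ht)^r$. Hence $c_k\ge\ln n/\ln(2ht)=\Omega(k^{2/3})$.
\end{proof}

For the upper bound we keep the parameters $\epsilon,\eta,s$ of Section 3. The next lemma turns a sequence of sets with few weak pairs into a transitive sequence. What matters is that the loss does not depend on the number of sets.

\begin{lemma}\label{l:clean}
Fix $t$. Let $A_1,\ldots,A_t$ be nonempty vertex sets such that for all $a<b$, at most a $1/(4t^2)$-fraction of the pairs in $A_a\times A_b$ are weak. Then there is a transitive sequence $C_1,\ldots,C_t$ with $C_a\subseteq A_a$ and $|C_a|\ge s^{-2m}|A_a|$.
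\end{lemma}
\begin{proof}
Given a distribution on a finite ordered set and an integer $Q$, we can cut the set into at most $2Q+1$ intervals, each of which is a singleton or has probability at most $1/Q$. Indeed, take the $Q$ quantiles as singletons, together with the gaps they leave.

Let $\xi>0$ be small in terms of $s$ and $t$. Taking a common refinement of $t$ such cuts, divide each order into at most $N=N(t,\xi)$ intervals, each of which is a singleton or contains at most a $\xi$-fraction of every $A_a$. Choose $v_a\in A_a$ uniformly and independently, and let $x^a\in[N]^m$ list the intervals containing $v_a$. Apply Lemma \ref{l:pin} to each $x^a$. For each $a$, each class and each $j$, cut $[N]$ as above, using $Q=8s$ and the law of $x^a_j$ given the class. Let $[\underline x^a_j,\overline x^a_j]$ be the resulting interval that contains $x^a_j$.

Let $a<b$. If $v_a$ precedes $v_b$ in the $j$'th order, then $\overline x^a_j<\underline x^b_j$ unless one of the following holds:
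$$
\text{(i) } x^a_j=x^b_j\text{ and }v_a\ne v_b\,,\qquad
\text{(ii) } x^a_j<x^b_j\le\overline x^a_j\,,\qquad
\text{(iii) } \underline x^b_j\le\overline x^a_j<x^b_j\;.
$$
Each $j$ satisfies (i) with probability at most $\xi$. So more than $m/(4s)$ coordinates satisfy it with probability at most $4s\xi$. For (ii), fix $v_b$. Given the class of $x^a$, condition (ii) forces $x^a_j$ into a particular non-singleton interval, and so has probability at most $1/(8s)$. By Lemma \ref{l:pin} and Chebyshev's inequality, more than $m/(4s)$ coordinates satisfy (ii) with probability at most $64s^2\xi$. The same holds for (iii), by fixing $v_a$.

With probability at least $7/8$, all pairs $(v_a,v_b)$ with $a<b$ are strong. As $\xi$ is small, with probability at least $1/2$ we therefore have
\begin{equation}\label{e:separated}
|\{j:\overline x^a_j<\underline x^b_j\}|\ge\frac m2+\frac ms-\frac{3m}{4s}>\frac m2\qquad\text{for all }a<b\;.
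\end{equation}

Let $C_a$ consist of the vertices of $A_a$ having the same class and the same $m$ intervals $[\underline x^a_j,\overline x^a_j]$ as $v_a$. If \eqref{e:separated} holds, these sets are disjoint and form a transitive sequence. The possible sets $C_a$ partition $A_a$ into at most $K(16s+1)^m$ parts. Thus the probability that some $C_a$ is smaller than $s^{-2m}|A_a|$ is at most $tK(16s+1)^ms^{-2m}$, which is less than $1/2$ for large $m$.
\end{proof}

\begin{lemma}\label{l:ck-upper}
Let $\alpha=\frac{1-\epsilon}{(1/2+4\epsilon)m}$. If $k$ is large in terms of $\epsilon$, then $f_k(n)\ge n^\alpha$ for all $n$.
\end{lemma}
\begin{proof}
Note that $\alpha\le2/m$. If $n\le2^{m/2}$, then $n^\alpha\le2$ and the claim is trivial. If $2^{m/2}<n\le s^m$, then $f_k(n)\ge\log_2n\ge s^2\ge n^\alpha$. For $n>s^m$ we use induction, extending the recursion of \cite{SY} from two parts to many. It suffices to find, in a given $n$-vertex $k$-majority tournament, a transitive sequence of at least two nonempty sets $A_a$ with $\sum_a|A_a|^\alpha\ge n^\alpha$.

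Suppose first that there is a set $Y$ with $|Y|\ge s^{-\epsilon m}n$, all of whose subsets of size at least $e^{-\eta m}|Y|$ are concentrated. Let $t=\lfloor\eta s/(5\ln s)\rfloor\ge s^{1-\epsilon}$. Apply Lemma \ref{l:concentrated} to $Y$, set $A$ aside, and repeat inside $B$. Since $s^{-5tm/s}\ge e^{-\eta m}$, we can do this $t$ times. We obtain $t$ sets, each of size at least
$$
s^{-(1/2+2\epsilon)m}e^{-\eta m}|Y|\ge s^{-(1/2+4\epsilon)m}n\;.
$$
Each of them beats all the later ones or is beaten by all the later ones. In a suitable order they therefore form a transitive sequence, and $\sum_a|A_a|^\alpha\ge ts^{-(1-\epsilon)}n^\alpha\ge n^\alpha$.

Now suppose that there is no such $Y$. Put $L=\lceil5\log_2s\rceil$, $t=2^L$ and $\zeta=1/(16t^3)$. Since $L\le8\ln s$, we have $e^{-3\eta mL}\ge s^{-\epsilon m}$. We claim that for $0\le l\le L$, every set $Y$ with $|Y|\ge e^{-3\eta m(L-l)}n$ has subsets $A_1,\ldots,A_{2^l}$, each of size at least $e^{-3\eta ml}|Y|$, such that for all $a<b$ at most a $1/(4t^2)$-fraction of $A_a\times A_b$ is weak.

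This is trivial for $l=0$, so let $l\ge1$. By assumption, $Y$ has a subset of size at least $e^{-\eta m}|Y|$ that is not concentrated. Lemma \ref{l:spread} gives $A,B\subseteq Y$ of size at least $e^{-2\eta m}|Y|$ with at most a $\zeta$-fraction of weak pairs. At least half of the vertices of $A$ form weak pairs with at most $2\zeta|B|$ vertices of $B$. Apply the claim for $l-1$ to the set of these vertices, obtaining $A_1,\ldots,A_{2^{l-1}}$. By Markov's inequality, at least half of the vertices of $B$ form weak pairs with at most $4t\zeta|A_a|=|A_a|/(4t^2)$ vertices of each of these sets $A_a$. Apply the claim for $l-1$ to the set of such vertices to obtain the remaining $2^{l-1}$ sets. Both applications are to sets of size at least $\frac12e^{-2\eta m}|Y|\ge e^{-3\eta m}|Y|$, so the claim follows.

Use the claim with $l=L$ on the whole vertex set, and then apply Lemma \ref{l:clean}. We get a transitive sequence of $t\ge s^5$ sets $C_a$, each of size at least $s^{-(2+\epsilon)m}n$. Hence $\sum_a|C_a|^\alpha\ge s^{5-2(2+\epsilon)}n^\alpha\ge n^\alpha$.
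\end{proof}

Since $\epsilon$ is arbitrary and $m=2k-1$, Theorem \ref{t:main} follows from Lemmas \ref{l:ck-lower} and \ref{l:ck-upper}. \qed

\section{Transitive sets in random \texorpdfstring{$k$}{k}-majority tournaments}

For the lower bound we construct a transitive sequence of boxes in $\Omega$. Such sequences are close relatives of the increasing sequences of tuples studied by Loh \cite{Loh} and by Gowers and Long \cite{GL}. Most coordinates will cancel in pairs, as in \cite{McG}, and a Reed--Solomon code will limit the number of pairs that fail to cancel.

\begin{lemma}\label{l:rk-lower}
$r_k\ge1/(4\sqrt k)$.
\end{lemma}
\begin{proof}
Put $d=\lceil\sqrt k\rceil$ and $g=d(2d-1)+2(k-d)$. For large $n$, choose a prime $q\ge k$ with $n^{1/g}/4\le q\le n^{1/g}$. List the polynomials of degree less than $d$ over $\mathbb F_q=\{0,\ldots,q-1\}$ as $P_1,\ldots,P_{q^d}$. Divide the $m$ coordinates into $2d-1$ single coordinates and $k-d$ pairs. Let $B_a$ be the box whose side in each single coordinate is $[(a-1)/q^d,a/q^d)$, and whose sides in the $i$'th pair are
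$$
\Big[\frac{P_a(i)}q,\frac{P_a(i)+1}q\Big)\qquad\text{and}\qquad\Big[1-\frac{P_a(i)+1}q,1-\frac{P_a(i)}q\Big)\;.
$$
Let $x\in B_a$ and $y\in B_b$ with $a<b$. The single coordinates contribute $2d-1$ to $M(x,y)$. The $i$'th pair contributes $0$ unless $P_a(i)=P_b(i)$, which happens for at most $d-1$ values of $i$. Hence $M(x,y)\ge2d-1-2(d-1)=1$.

Each box has volume $q^{-g}\ge1/n$, so it contains a vertex with probability at least $1/2$. Taking one vertex from each occupied box shows that $\E[X(n,k)]\ge q^d/2=\Omega_k(n^{d/g})$. Finally, $g/d=2d-3+2k/d<4\sqrt k$.
\end{proof}

For the upper bound, the distributions from Lemma \ref{l:decouple} may have relative entropy of order $\ln n$, too large to use Lemma \ref{l:margin} with $J=[m]$. Instead we find about $\sqrt m$ coordinates, and a scale, at which many of the distributions overlap and look nearly uniform.

\begin{lemma}\label{l:rk-upper}
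$r_k=O(1/\sqrt k)$.
\end{lemma}
\begin{proof}
Fix a large $k$ and let $n\to\infty$. Put
$$
\kappa=\ln n,\quad d=\lfloor\sqrt m\rfloor,\quad L=\Big\lceil\frac{144\kappa}{\delta m}\Big\rceil,\quad N=4^{dL},\quad t=4N\lceil n^{50000/d}\rceil,\quad h=t^4\;.
$$
Then $N\le2ht=n^{O(1/\sqrt m)}\le n$. It suffices to prove that $\Pr[X(n,k)\ge2ht]<e^{-2ht}$, as this gives $\E[X(n,k)]\le2ht+1$. Suppose otherwise, and take $\mu_1,\ldots,\mu_t$ from Lemma \ref{l:decouple}.

Let $J$ be a set of $d$ consecutive coordinates with at least $m/3$ coordinates on each side of it. Apply one uniformly random permutation of the coordinates to all the $\mu_a$. This changes neither $D$, nor $M$, nor $\err$. Let $x\sim\mu_a$. For every $S\subseteq[m]$ we have $\sum_{j\notin S}D(x_j\mid x_S)\le D(\mu_a)$. Take $j\in J$ and $S=[\max J]\setminus\{j\}$. Given which coordinates were moved into $S$, the one moved to position $j$ is uniform among at least $m/3$ others. So the average of $D(x_j\mid x_S)$ over the permutation is at most $3D(\mu_a)/m$.

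Choose $l\in\{0,\ldots,L-1\}$ uniformly. Partition $\Omega$ into at most $N$ {\em cells} according to the first $l$ base-$4$ digits of the coordinates in $J$, and let $\hat x_j$ be digit $l+1$ of $x_j$. The cell of $x$ and the vector $x_{<j}$ are determined by $x_S$ and the first $l$ digits of $x_j$. By the chain rule over the digits of $x_j$, the average over $l$ of $D(\hat x_j\mid x_{<j},\text{cell})$ is thus at most $D(x_j\mid x_S)/L$. Its average over $l$, the permutation and a uniform $a\in[t]$ is therefore at most $18\kappa/(mL)\le\delta/8$. The same holds with $x_{>j}$ in place of $x_{<j}$.

For a cell $U$, let $\mu_{a,U}$ be $\mu_a$ conditioned on $U$, and put
$$
\Delta(a,U)=\sum_{j\in J}\big(D(\hat x_j\mid x_{<j})+D(\hat x_j\mid x_{>j})\big)\,,\qquad\text{where }x\sim\mu_{a,U}\;.
$$
Choose $a$ uniformly and then $U$ with probability $\mu_a(U)$. By the preceding paragraph we can fix the permutation and $l$ so that $\E[\Delta(a,U)]\le\delta d/4$. Also $\E[D(\mu_{a,U})]\le6\kappa+\ln N\le7\kappa$. Hence each of the conditions
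$$
\Delta(a,U)\le\delta d\,,\qquad D(\mu_{a,U})\le28\kappa\,,\qquad\mu_a(U)\ge\frac1{4N}
$$
fails with probability at most $1/4$. At least $t/4$ pairs $(a,U)$ therefore satisfy all three. So some cell $U$ satisfies them for at least $t/(4N)\ge n^{50000/d}$ indices $a$.

For any two such indices $a<b$,
$$
\err(\mu_{a,U},\mu_{b,U})\le16N^2\cdot\frac{6t\kappa}h\le\frac{6\kappa}t=o(1)\;.
$$
Lemma \ref{l:margin}, applied to the sides of $U$ with $\theta=1$, gives $M(\mu_{a,U},\mu_{b,U})\ge d/200-o(1)\ge d/300$. Lemma \ref{l:hilbert} now yields
$$
\frac d{300}\Big(\frac{50000\ln n}d-1\Big)\le5(28\ln n+m)\;,
$$
which is false for large $n$.
\end{proof}

Theorem \ref{t:random} follows from Lemmas \ref{l:rk-lower} and \ref{l:rk-upper}. \qed

\begin{thebibliography}{99}

\bibitem{AY} J.~Ai and X.~Yi. The maximum domination number of $k$-majority tournaments. arXiv:2607.23148, 2026.

\bibitem{ABKKW} N.~Alon, G.~Brightwell, H.~A. Kierstead, A.~V. Kostochka, and P.~Winkler. Dominating sets in $k$-majority tournaments. {\em J. Combin. Theory Ser. B}, 96:374--387, 2006.

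\bibitem{CR} A.~Chakrabarti and O.~Regev. An optimal lower bound on the communication complexity of gap-Hamming-distance. {\em SIAM J. Comput.}, 41:1299--1317, 2012.

\bibitem{CT} T.~M. Cover and J.~A. Thomas. {\em Elements of Information Theory}. Wiley, second edition, 2006.

\bibitem{EM} P.~Erd\H{o}s and L.~Moser. On the representation of directed graphs as unions of orderings. {\em Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.}, 9:125--132, 1964.

\bibitem{GL} W.~T. Gowers and J.~Long. The length of an $s$-increasing sequence of $r$-tuples. arXiv:1609.08688, 2016.

\bibitem{HLP} G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya. {\em Inequalities}. Cambridge University Press, second edition, 1952.

\bibitem{Jing} Y.~Jing. A note on quantitative stability in Hilbert spaces. arXiv:2604.26754, 2026.

\bibitem{Loh} P.-S. Loh. Directed paths: from Ramsey to Ruzsa and Szemer\'edi. arXiv:1505.07312, 2015.

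\bibitem{McG} D.~C. McGarvey. A theorem on the construction of voting paradoxes. {\em Econometrica}, 21:608--610, 1953.

\bibitem{MSW} K.~G. Milans, D.~H. Schreiber, and D.~B. West. Acyclic sets in $k$-majority tournaments. {\em Electron. J. Combin.}, 18:\#P122, 2011.

\bibitem{Mon} A.~Montanari. Estimating random variables from random sparse observations. {\em European Trans. Telecommun.}, 19:385--403, 2008.

\bibitem{RT} P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. In {\em Proc. SODA}, pages 373--387, 2012.

\bibitem{SY} A.~Shapira and R.~Yuster. On Ramsey properties of $k$-majority tournaments. arXiv:2603.04174, 2026.

\bibitem{SrY} S.~Srinivasan and A.~Yehudayoff. The discrepancy of greater-than. arXiv:2309.08703, 2023.

\end{thebibliography}

\end{document}
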